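\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\PSL}{PSL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Domination and maximal surfaces away from the stretch locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study equivariant $1$-Lipschitz maps, with prescribed boundary values, from a hyperbolic surface of finite area to a $\mathrm{CAT}(-1)$ Hadamard manifold. We prove that the map whose graph has the largest area in the pseudo-Riemannian product is smooth, spacelike and maximal on the whole complement of the stretch locus. This extends the theorems of Tholozan and Sagman from strict and almost strict domination to arbitrary domination, and it allows crowns and cone points.

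As applications, we classify the maximal surfaces attached to an almost strict domination, with poles of any order and with no reductivity assumption when there is boundary, and we obtain a canonical best Lipschitz map for every irreducible representation whose least Lipschitz constant is finite and at least $1$.
\end{abstract}
\maketitle

\section{Introduction}
Contracting equivariant maps govern the proper actions of surface groups on $3$-dimensional anti-de Sitter space \cite{GK}. A map $u:(\HH,\sigma)\to(X,\nu)$ is infinitesimally contracting exactly when its graph is spacelike in $(\HH\times X,\sigma\oplus(-\nu))$, and one expects the best such map to have a maximal graph, that is, one of zero mean curvature. If $u$ is only $1$-Lipschitz, there may be a closed set along which no competitor can contract. The purpose of this paper is to show that this set is the only obstruction to finding a maximal graph.

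\subsection{On domination}
Let $(X,\nu)$ be a Hadamard manifold of sectional curvature at most $-1$, with isometry group $G$. A representation into $G$ is irreducible if it fixes no point of $\partial_\infty X$, and reductive if it is irreducible or preserves a geodesic. A hyperbolic surface dominates a representation $\rho$ of its fundamental group if there is a $\rho$-equivariant $1$-Lipschitz map from its universal cover to $X$. The domination is strict if the Lipschitz constant can be taken below $1$.

\begin{thm}[Tholozan \cite{T}, building on Deroin--Tholozan \cite{DT}]\label{tholozan}
If a closed hyperbolic surface strictly dominates a reductive representation, then there is an equivariant map $\HH\to X$ whose graph is spacelike and maximal.
\end{thm}
In the language of \cite{T}, this is the surjectivity of $\Psi_\rho$ onto $\mathrm{Dom}(\rho)$. Sagman treated a borderline case. Call an equivariant $1$-Lipschitz map on the universal cover of a surface with geodesic boundary \emph{almost strictly dominating} if it preserves distances along each boundary line and has local Lipschitz constants $<1$ in the interior.

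\begin{thm}[Sagman, Theorem A in \cite{Sa}]\label{sagman}
Let $M$ be the convex core of a hyperbolic surface of finite type and $\rho:\pi_1(M)\to G$ a reductive representation. An almost strictly dominating map exists if and only if there is an equivariant spacelike maximal surface in $\HH\times X$, parametrized by a punctured Riemann surface, whose Hopf differential has poles of order at most $2$.
\end{thm}
Both theorems are proved by minimizing a difference of energies over Teichm\"uller space. Extensions to cone surfaces and to crowned surfaces are proposed in \cite[Section 1.6]{Sa}.

\subsection{Recent work}
Without a strictness assumption one meets the stretch locus of Thurston \cite{Th} and Gu\'eritaud--Kassel \cite{GK}. Between two closed hyperbolic surfaces, Pan--Wolf \cite{PW} construct a distinguished best Lipschitz map by degenerating harmonic map rays. Away from a lamination it has the form $f\circ h^{-1}$, for harmonic maps with proportional Hopf differentials, so its graph is maximal there after a rescaling. They also solve a Jenkins--Serrin problem over crowned surfaces with values in trees. Harmonic maps with higher order poles, for a conformal structure fixed in advance, are studied by Gupta \cite{Gu} and Gupta--Sau \cite{GS}. Lipschitz maps between crowned surfaces that are extremal on the boundary are studied by Calderon--Tao \cite{CT}.

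In Minkowski space, Bartnik--Simon \cite{BS} proved that an area maximizing hypersurface is smooth away from light rays; see \cite{AF} for surfaces with lightlike boundary. In higher codimension, Li \cite{Li} solved the Dirichlet problem in flat space for smooth acausal data. Our first theorem is an analogue of the Bartnik--Simon theorem for equivariant surfaces of any codimension.

\subsection{Main theorems: maximal surfaces}
The following notation is used throughout.
\begin{itemize}
\item $(M,\sigma)$ is a connected, oriented, complete hyperbolic surface of finite area. It may have cusps, geodesic boundary (compact or not), and finitely many cone points of any angles.
\item $S\subset M$ is a connected open set that avoids the boundary and the cone points, and $r=d_\sigma(\cdot,M\setminus S)$. If $S=M$, then $r=\infty$.
\item $\rho:\pi_1(S)\to G$ is a representation. All maps $\tilde S\to X$ are $\rho$-equivariant, and invariant objects on $\tilde S$ are viewed on $S$.
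\item $\Lip_x(w)=\inf_{\epsilon>0}\Lip(w|_{B(x,\epsilon)})$, and $w$ is \emph{short} if $\Lip_x(w)\le1$ for all $x$.
\end{itemize}

\begin{defn}
Two short maps $w,w'$ have the same boundary values if $d_\nu(w,w')$ tends to $0$ at the frontier of $S$ in $M$, or equivalently if $d_\nu(w,w')\le2r$. An equivalence class $\F$ is a \emph{Dirichlet class}. Its \emph{stretch locus} is the closed subset
$$E=\{x\in S:\Lip_x(w)=1\text{ for all }w\in\F\}$$
of $S$. The \emph{area} of a short map $w$ is $\A(w)=\int_SdA_{g_w}$, where $g_w=\sigma-w^*\nu\ge0$.
\end{defn}

\begin{thma}
Let $\F$ be any Dirichlet class. If $S=M$, assume that $\rho$ is reductive. Then $\A$ attains its maximum on $\F$ at a map $u$ that is smooth on $S\setminus E$, and whose graph over $S\setminus E$ is spacelike and maximal.

If $S\ne M$ or $\rho$ is irreducible, the maximizer is unique. Otherwise, any two maximizers take values in a common geodesic and differ by a translation along it.
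\end{thma}
By definition, no member of $\F$ is smooth and spacelike near a point of $E$, so the regular set cannot be enlarged. Theorems \ref{tholozan} and \ref{sagman} both concern classes with $E=\emptyset$. Taking $S$ to be the complement of the cone points gives maximal surfaces over cone surfaces; we make no claim about their conformal type at the cone points.

Here is the idea of the proof. We do not use Teichm\"uller space. Instead we approximate by smooth solutions on compact subsurfaces. Concavity of the area shows that, over any region where \emph{some} competitor contracts, the projections from these solutions to $S$ are harmonic diffeomorphisms of bounded energy. Such diffeomorphisms cannot degenerate, and this takes the place of an interior gradient estimate.

\subsection{Main theorems: almost strict domination}
Now suppose that $M$ has no cone points and that $S$ is its interior. Every end of $S$ is a cusp, a closed boundary geodesic, or a crown, meaning a cycle of $k\ge1$ boundary lines, each asymptotic to the next. Ideal polygons are allowed. A spacelike maximal graph over $S$ is \emph{of finite type} if $(S,g_u)$ is conformally a closed Riemann surface minus finitely many points, and the Hopf differential $\Phi$ (Section \ref{graphs}) is meromorphic, with at most simple poles at the cusps.

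\begin{thmb}
Let $M$ and $S$ be as above. If $\partial M=\emptyset$, assume that $\rho$ is reductive.
\begin{enumerate}
\item If the graph of $u$ is of finite type, then $u$ is almost strictly dominating. The pole of $\Phi$ has order $2$ at a closed boundary geodesic and order $k+2$ at a crown with $k$ sides.
\item Every almost strictly dominating map has the same boundary values as a map whose graph is of finite type. The latter is the area maximizer, and so it is unique in the sense of Theorem A.
\end{enumerate}
\end{thmb}
This extends Theorem \ref{sagman} to poles of all orders, and it classifies the maximal surfaces by their boundary values, where \cite{Sa} uses twist parameters. It also removes reductivity as soon as there is boundary. It is remarked in \cite[Section 6.2]{Sa} that non-reductive representations admit no maximal surfaces. This is so for closed surfaces, but Section \ref{example} gives such maximal surfaces over a pair of pants.

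When $X=\HH$ and $\rho$ preserves orientation, the construction of \cite[Proposition 7.2]{GK} and \cite[Section 6.2]{Sa} turns $u$ into an anti-de Sitter circle bundle over $S$, with fibers $\{A\in\PSL(2,\R):Ax=u(x)\}$. So Theorem B singles out one such bundle over a crowned surface for each choice of almost strictly dominating boundary values.

\subsection{Main theorems: best Lipschitz maps}
For $\lambda\ge1$ the metric $\lambda^{-2}\nu$ still has curvature at most $-1$, so everything above applies to $\lambda$-Lipschitz maps.

\begin{thmc}
Let $M$ have no boundary and no cone points, and let $\rho:\pi_1(M)\to G$ be irreducible, with least equivariant Lipschitz constant $\lambda\in[1,\infty)$. Exactly one equivariant $\lambda$-Lipschitz map $u$ maximizes the area of $\lambda^2\sigma-u^*\nu$. Outside the set $E$ where all such maps have local Lipschitz constant $\lambda$, it is smooth and $\|du\|<\lambda$. Each component of $M\setminus E$ is the image of a harmonic diffeomorphism $h$ from a closed Riemann surface minus finitely many points, such that $u\circ h$ is harmonic and $\Phi(u\circ h)=\lambda^2\Phi(h)$ is meromorphic.
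\end{thmc}
For $M$ closed and $\rho$ Fuchsian, best Lipschitz maps with this structure are due to Pan--Wolf \cite{PW}.

\subsection{Outline}
\begin{itemize}
\item Section 2 contains the comparison inequality and the compactness lemma.
\item Section 3 solves the Dirichlet problem for smooth contracting data.
\item Section 4 proves Theorem A.
\item Section 5 finds the conformal type of the maximizer and proves Theorems B and C.
\end{itemize}

\section{Preliminaries}

\subsection{Short maps and area}
For symmetric forms $g'\ge0$ and $g>0$ on a plane, the inequality of arithmetic and geometric means gives
\begin{equation}\label{amgm}
dA_{g'}\le\tfrac12\tr_g(g')\,dA_g .
\end{equation}
The map $g'\mapsto dA_{g'}$ is concave and increasing, and strictly increasing on positive definite forms.

Given locally Lipschitz maps $u,w$, put $V=\exp_u^{-1}w$ and $u_s=\exp_u(sV)$, which we also write as $(1-s)u+sw$. For a tangent vector $\xi$, $du_s(\xi)$ is a Jacobi field in $s$, so $|du_s(\xi)|^2$ is convex. Hence Dirichlet classes are convex, $\A$ is concave, and
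\begin{equation}\label{convex}
2\nu(\nabla_\xi V,du(\xi))\le|dw(\xi)|^2-|du(\xi)|^2
\end{equation}
wherever the derivatives exist. For a function $\chi$ with values in $[0,1]$,
\begin{equation}\label{leibniz}
\Lip_x\big((1-\chi)u+\chi w\big)\le(1-\chi)\Lip_x(u)+\chi\Lip_x(w)+\Lip_x(\chi)\,d_\nu(u,w).
\end{equation}

Call $v\in\F$ \emph{optimal} if $\Lip_x(v)<1$ for all $x\notin E$. The next two lemmas adapt arguments of Gu\'eritaud--Kassel \cite{GK}.

\begin{lem}\label{optimal}
Every Dirichlet class contains an optimal map.
\end{lem}
\begin{proof}
Cover $S\setminus E$ by countably many embedded discs $B_i$, with $w_i\in\F$ such that $\Lip(w_i|_{B_i})<1$. Put $v_1=w_1$ and $v_{i+1}=(1-s_i)v_i+s_iw_{i+1}$, where $s_i\in(0,1)$ decays so fast that $\prod(1-s_i)>0$ and $v_i$ converges locally uniformly. The limit lies in $\F$, and by convexity its Lipschitz constant on each $B_i$ is $<1$.
\end{proof}

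\begin{lem}\label{leaves}
Let $v,w\in\F$ with $v$ optimal, and let $p\in E$ be a point with $v(p)\ne w(p)$. Let $\ell\subset X$ be the line through $v(p)$ and $w(p)$. There is a unique complete geodesic of $\tilde S$ through $p$ that $v$ and $w$ both map isometrically onto $\ell$, the two maps differing by a translation. It projects into $E$.
\end{lem}
\begin{proof}
Let $B$ be a small closed disc of radius $\epsilon$ about $p$, and $w'=\frac12v+\frac12w$. Suppose $x\in\partial B$ satisfies $d(w'(x),w'(p))=\epsilon$. The distance between the images of $x$ and $p$ under $(1-s)v+sw$ is convex in $s$, at most $\epsilon$, and equal to $\epsilon$ at $s=\frac12$. So it is constant. As $X$ is negatively curved, $v$ and $w$ then map $[p,x]$ isometrically into $\ell$, in the same direction.

Both directions of $\ell$ occur for such points $x$. If not, moving $w'(p)$ slightly along $\ell$ gives a point $q$ with $w'(\partial B)\subset B(q,\epsilon')$ for some $\epsilon'<\epsilon$. The map equal to $w'$ on $\partial B$ and to $q$ on $B(p,\epsilon-\epsilon')$ is $1$-Lipschitz. By \cite{LS}, a $1$-Lipschitz map from a subset of $\HH$ to a complete $\mathrm{CAT}(-1)$ space has a $1$-Lipschitz extension to $\HH$. We obtain a member of $\F$ that is constant near $p$, which contradicts $p\in E$.

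If a short map sends a path to a geodesic segment of the same length, then the path is a geodesic. So we have found a geodesic segment centered at $p$ with the required property, and for the same reason its direction is unique. It lies in $E$ because $v$ is optimal. Repeating the argument at the endpoints prolongs it. It never reaches the frontier of $S$, since $d(v,w)\le2r$ is a positive constant along it.
\end{proof}

\subsection{Maximal graphs}\label{graphs}
Let $u$ be smooth with $g=g_u>0$. We say that $u$ is \emph{maximal} if its graph has zero mean curvature. The second fundamental form of the graph is the normal part of $(0,\nabla du)$, where $\nabla du$ is the Hessian for $\sigma$ and $\nu$. So the equation is
\begin{equation}\label{pde}
\tr_g\nabla du=0 .
\end{equation}
Equivalently, the identity $h:(S,g)\to(S,\sigma)$ and the map $u:(\tilde S,g)\to X$ are both harmonic. They then have the same holomorphic Hopf differential $\Phi$. In a conformal coordinate $z=x+iy$ for $g$, write $\Phi=\phi\,dz^2$ and
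$$h^*\sigma=\phi\,dz^2+(H+L)|dz|^2+\bar\phi\,d\bar z^2,\qquad HL=|\phi|^2,\quad H>L .$$
The Jacobian of $h$ is $H-L$. Define
$$m=H|dz|^2,\qquad\omega=\tfrac12\log(H/L)\in(0,\infty].$$
These depend pointwise only on $\sigma$ and the conformal class of $g$, and
\begin{equation}\label{compare}
(1-e^{-\omega})^2m\le\sigma\le4m,\qquad\tr_g\sigma\,dA_g=2(H+L)\,dx\,dy=2\coth\omega\,dA_\sigma .
\end{equation}
The Bochner formula for a harmonic local diffeomorphism to a surface of curvature $K$ is $\Delta\log H=-2K(H-L)$ \cite{SY}. Thus
\begin{equation}\label{bochner}
\Delta\log H=2(H-L),\qquad\Delta\omega=2(H-L)\le4H\omega\quad\text{where }\omega<\infty .
\end{equation}
In particular, $m$ has curvature in $[-1,0)$ and curvature form $-dA_\sigma$.

The next lemma is a pointwise form of the comparison behind Tholozan's uniqueness proof \cite{T}.

\begin{lem}\label{calibration}
Let $u$ be maximal, $g=g_u$, $w$ short, and $\alpha=\nu(\exp_u^{-1}w,du)$. Then almost everywhere
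\begin{equation}\label{pointwise}
dA_{g_w}\le\tfrac12\tr_g(g_w)\,dA_g\le(1-\Div_g\alpha)\,dA_g .
\end{equation}
So if $\Omega$ is a compact subsurface and $u=w$ on $\partial\Omega$, then
$$\Area(\Omega,g_w)\le\tfrac12\int_\Omega\tr_g(g_w)\,dA_g\le\Area(\Omega,g)\le\Area(\Omega,\sigma).$$
\end{lem}
\begin{proof}
Use \eqref{amgm}, the $g$-trace of \eqref{convex}, and the harmonicity of $u$.
\end{proof}

\subsection{A compactness lemma}
For $0<t\le1$ the metric $t\nu$ has curvature at most $-1$, so all of the above applies to it.

\begin{lem}\label{compact}
Let $B\subset\HH$ be a closed round disc and $t_n\to t$ in $(0,1]$. Let $u_n:B\to X$ be maximal for $t_n\nu$, with induced metrics $g_n$. Suppose that $u_n\to u$ uniformly and
$$\sup_n\int_B\tr_{g_n}\sigma\,dA_{g_n}<\infty .$$
Then $u_n\to u$ smoothly on compact subsets of the interior of $B$. There, for the metric $t\nu$, the map $u$ is either maximal or a totally geodesic isometric immersion.
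\end{lem}
\begin{proof}
Let $h_n:\overline\D\to B$ be conformal parametrizations of $(B,g_n)$, normalized at three boundary points. They are harmonic diffeomorphisms onto $(B,\sigma)$ of bounded energy. By the Courant--Lebesgue lemma their boundary values are equicontinuous, and $d(h_n,h_{n'})$ is subharmonic. So a subsequence converges uniformly on $\overline\D$, and smoothly inside, to a harmonic map $h$ onto $B$ with $h(\partial\D)\subset\partial B$. Since $B$ is strictly convex, the strong maximum principle shows that $h(\D)$ lies in the interior.

We check that $h$ is a diffeomorphism, in the manner of \cite{SY}. We have $H\ge L$, and $H>L$ somewhere by Sard's theorem. By \eqref{bochner}, the functions $\log H_n$ are locally bounded above with locally bounded Laplacians, so Harnack's inequality gives $H>0$ on $\D$. Near a point where $H=L$, the function $\omega\ge0$ is smooth and $\Delta\omega\le4H\omega$. By the strong maximum principle the set $\{H=L\}$ is open, hence empty. Thus $h$ is a proper local diffeomorphism onto the open disc, and so a diffeomorphism.

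The harmonic maps $u_n\circ h_n$ have locally bounded derivatives, so they converge smoothly to $f=u\circ h$. Hence $u_n\to u$ smoothly, and as the limit is given, no subsequence is needed. The maps $h$ and $f$ are harmonic with the same Hopf differential, so $h^*\sigma-tf^*\nu$ is a non-negative multiple of $|dz|^2$. Where this multiple is positive, $u$ is maximal.

It remains to study its zero set, for which we follow \cite{DT}. Near a zero, $f$ is an immersion. Its second fundamental form is trace-free for $|dz|^2$, so by the Gauss equation $tf^*\nu$ has curvature $K\le-1$, with equality only where that form vanishes. Let $H_f>L_f$ be the energies of the harmonic identity map to $tf^*\nu$. From $H_fL_f=HL$ and $H_f+L_f\le H+L$ we get $H_f\le H$, and locally
$$\Delta\log(H/H_f)=2(H-L)+2K(H_f-L_f)\le C\log(H/H_f).$$
By the strong maximum principle $H_f=H$ near the point, and then $K=-1$. So the zero set is open and closed, and $u$ is isometric and totally geodesic on it.
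\end{proof}

\section{The smooth Dirichlet problem}

\begin{prop}\label{smooth}
Let $\Omega\subset S$ be a compact connected subsurface with smooth non-empty boundary, no component of which is a geodesic. Let $v$ be a smooth equivariant map over $\Omega$ with $\|dv\|\le\theta<1$. Then there is an equivariant maximal map $u$ over $\Omega$, smooth and spacelike up to the boundary, with $u=v$ on $\partial\Omega$.
\end{prop}
We use the continuity method, as Li does in flat space \cite{Li}. Let $I$ be the set of $t\in[0,1]$ for which there is a smooth $u$ with
$$g=\sigma-tu^*\nu>0\quad\text{and}\quad\tr_g\nabla du=0\quad\text{on }\Omega,\qquad u=v\quad\text{on }\partial\Omega .$$
For $t=0$ this is the Dirichlet problem for equivariant harmonic maps to a Hadamard manifold, which is solvable for every representation \cite{Ha,Co}. So $0\in I$.

\subsection{Openness}
The linearized operator acts on sections $V$ of $u^*TX$ that vanish on $\partial\Omega$. Its principal part $\tr_g\nabla^2V$ is scalar, so it is Fredholm of index zero between the usual H\"older spaces. Let $V$ be in the kernel. If $t>0$, the mean curvature of the graph of $u_s=\exp_u(sV)$ is $O(s^2)$, so the second variation of area vanishes. By concavity of $g\mapsto dA_g$ and the Jacobi equation, this second variation is at most $-t\int_\Omega|\nabla V|_g^2\,dA_g$. Hence $V=0$. For $t=0$, the second variation of energy gives the same conclusion. The implicit function theorem shows that $I$ is open.

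\subsection{Interior estimates}
Let $t_n\in I$ converge to $t>0$, with solutions $u_n$ and metrics $g_n$. For the rest of this section, lengths in $X$ attached to $u_n$ are measured in $t_n\nu$, and those attached to limits in $t\nu$. After extraction, $u_n\to u$ uniformly. Lemma \ref{calibration} with $w=v$ gives
$$(1-\theta^2)\int_\Omega\tr_{g_n}\sigma\,dA_{g_n}\le2\Area(\Omega,\sigma),\qquad\Area(\Omega,g_n)\ge(1-\theta^2)\Area(\Omega,\sigma).$$
By the first inequality and Lemma \ref{compact}, the convergence is smooth in the interior, where $u$ is either maximal or isometric. The second inequality excludes the isometric case. So $\|du\|<1$ in the interior.

\subsection{Boundary estimates}
\begin{lem}\label{boundary}
We have $\limsup_n\max_{\partial\Omega}\|du_n\|<1$.
\end{lem}
\begin{proof}
The barrier is a perturbed light cone, modelled on those of \cite{BS,Li}. Suppose that $p_n\in\partial\Omega$ and $\lambda_n=\|du_n(p_n)\|\to1$. Choose unit vectors with $du_n(\xi_n)=\lambda_n\eta_n$, and let $T_n$ be a unit tangent to $\partial\Omega$ at $p_n$. Then
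\begin{equation}\label{tangent}
\lambda_n\langle\xi_n,T_n\rangle=\langle\eta_n,dv(T_n)\rangle\in[-\theta,\theta].
\end{equation}
So $\xi_n$ is uniformly transverse to the boundary, and we take it to point inward. Pass to limits $p,\xi,\eta,T$, and identify a neighbourhood of $p$ with an open set in $\HH$.

For small $\epsilon,\delta>0$, put $\Lambda=4\coth(\epsilon/2)$ and $\psi(s)=s-\delta e^{\Lambda s}$. If $\delta$ is small compared to $\epsilon$, then on $[\epsilon/2,2\epsilon]$ we have $0<\psi(s)<s$, $0<\psi'<1$, and
\begin{equation}\label{psi}
-\psi''/(1-\psi'^2)\ge\Lambda/2>\coth s .
\end{equation}
Let $\xi_n'$ be the inward unit vector at $p_n$ with $\psi'(\epsilon)\langle\xi_n',T_n\rangle=\lambda_n\langle\xi_n,T_n\rangle$. Set
$$x_n=\exp_{p_n}(-\epsilon\xi_n'),\qquad y_n=\exp_{v(p_n)}(-\psi(\epsilon)\eta_n),$$
$$a=d(\cdot,x_n),\qquad b=d(u_n(\cdot),y_n),\qquad\beta_n=b-\psi(a).$$
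As $n\to\infty$ and $\delta\to0$, $\beta_n$ converges near $p$, uniformly on $\Omega$ and smoothly on $\partial\Omega$, to
$$\beta=d\big(u(\cdot),\exp_{v(p)}(-\epsilon\eta)\big)-d\big(\cdot,\exp_p(-\epsilon\xi)\big).$$
By \eqref{tangent}, $\beta_n|_{\partial\Omega}$ and its derivative vanish at $p_n$, and the second derivative of $\beta|_{\partial\Omega}$ at $p$ is $\epsilon^{-1}(|dv(T)|^2-1)+O(1)$. Fix $\epsilon$ so that this is negative. There is then a fixed arc $J\subset\partial\Omega$ around $p$ such that $\beta<0$ on $J\setminus\{p\}$, and $\beta_n\le0$ on $J$ for large $n$ and small $\delta$.

Let $W=\Omega\cap\overline B(p,\epsilon')$. By transversality we can fix $\epsilon'$ so small that, for large $n$ and small $\delta$, we have $W\cap\partial\Omega\subset J$, $a\in[\epsilon/2,2\epsilon]$ on $W$, and the segment from any point of $W$ toward $x_n$ stays in $\Omega$ until it meets $J$. As $u_n$ is short, $b-a$ does not increase when one moves away from $x_n$ along such a segment. Hence $b\le a$ on $W$. Since $\|du\|<1$ in the interior, the same reasoning gives $\beta<0$ on $W\setminus\{p\}$. We can therefore fix $\delta>0$ so that $\beta_n\le0$ on $\partial W$ for all large $n$.

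Suppose that $\beta_n$ has a positive maximum in $W$. At that point $b>0$ and $db=\psi'da$. Both projections of the graph are harmonic for $g=g_n$, and $\coth b\ge\psi'\coth a$. So Hessian comparison gives
$$\Delta_ga=\coth a\,(\tr_g\sigma-|da|_g^2),\qquad\Delta_gb\ge\psi'\coth a\,(\tr_g\sigma-2-|db|_g^2).$$
The $\sigma$-gradient of $a$ is stretched by $u_n$ by a factor at least $\psi'$, so $|da|_g^2\ge(1-\psi'^2)^{-1}$. Therefore
$$\Delta_g\beta_n\ge\psi'\coth a\,\big((1-\psi'^2)|da|_g^2-2\big)-\psi''|da|_g^2\ge-\coth a-\frac{\psi''}{1-\psi'^2}>0$$
by \eqref{psi}, which is impossible. Thus $\beta_n\le0$ on $W$, with equality at $p_n$. Differentiating in the direction $\xi_n$ yields $\lambda_n\le\psi'(\epsilon)<1$, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{smooth}}
Each boundary curve has a neighbourhood that carries a strictly convex function. Indeed, take Fermi coordinates $(s,y)$, and let $\kappa(s)\not\equiv0$ be the geodesic curvature, signed so that $\nabla^2F(\partial_s,\partial_s)=F_{ss}+\kappa F_y$ on the curve. Choose a periodic $F_0(s)$ with $F_0''>0$ on the zero set of $\kappa$. Then $F=F_0+A\kappa y+A'y^2$ is strictly convex near the curve when $1\ll A\ll A'$. Scale it so that $\nabla^2F\ge3\sigma$ on a closed collar.

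For the solution $u_n$, \eqref{bochner} gives
$$\Delta(\log\omega_n-F)\le4H_n-6(H_n+L_n)<0$$
on the collar, wherever $\omega_n$ is finite. So $\log\omega_n-F$ takes its minimum on the boundary of the collar. There it is bounded below, by Lemma \ref{boundary} and the interior convergence. It follows that $\omega_n\ge c>0$ on all of $\Omega$. In other words, the ratio of the eigenvalues of $g_n$ with respect to $\sigma$ is bounded.

Divide \eqref{pde} by $\tr_{g_n}\sigma$. Since $du_n$ is bounded, each local component of $u_n$ solves a uniformly elliptic linear equation in two variables, with bounded right-hand side and fixed smooth boundary values. For such equations the $C^{1,\alpha}$ estimate up to the boundary needs no continuity of the coefficients \cite[Section 12.2]{GT}. So $u_n\to u$ in $C^1(\Omega)$, and $\|du\|<1$ on all of $\Omega$. The Schauder estimates now give smooth convergence. Hence $t\in I$, and $I=[0,1]$.\qed

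\section{Existence and uniqueness of area maximizers}
In this section we prove Theorem A.

\subsection{Approximation}\label{approx}
If $S=M$ and $\rho$ preserves a geodesic, projection to that geodesic does not decrease $\A$ or increase any local Lipschitz constant. For the existence statement we then replace $X$ by the geodesic. Thus when $S=M$ we may assume that $\rho$ fixes no point at infinity, or that $X=\R$ and $\rho$ acts by translations.

Put $\hat r=r$ if $S\ne M$, and $\hat r=1+d(x_0,\cdot)$ otherwise. Any $w,w'\in\F$ satisfy $d(w,w')\le C\hat r$ for some $C$. Since $\hat r$ is $1$-Lipschitz, the metric $\hat r^{-2}\sigma$ on $S$ is complete. So there are compactly supported Lipschitz functions $\chi_n:S\to[0,1]$, equal to $1$ on an exhaustion of $S$, with
\begin{equation}\label{cutoff}
\hat r\,|d\chi_n|_\sigma\le n^{-2}.
\end{equation}
Let $v\in\F$ be optimal and $t_n=(1+1/n)^{-2}$ for $n\ge2$.

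If $S$ is not closed, choose subsurfaces $\Omega_n$ as in Proposition \ref{smooth} that contain $\operatorname{supp}\chi_n$ in their interiors. They may be taken as large as we like. If $S$ is closed, put $\Omega_n=S$. Mollification by centers of mass \cite{Ka} commutes with isometries and, on compact sets, increases Lipschitz constants by an arbitrarily small amount. It gives smooth equivariant maps $v_n$ over $\Omega_n$ with
$$d(v_n,v)\le\hat r/n,\qquad\|dv_n(x)\|\le n^{-2}+\sup\{\Lip_y(v):d(x,y)\le\hat r(x)/n\}.$$
Proposition \ref{smooth} provides maps $u_n$ over $\Omega_n$, maximal for $t_n\nu$, equal to $v_n$ on $\partial\Omega_n$. If $S$ is closed, Theorem \ref{tholozan} provides them instead (a line may be viewed as a geodesic of $\HH$). Write $g_n=\sigma-t_nu_n^*\nu$. By Lemma \ref{calibration},
$$\int_{\Omega_n}\tr_{g_n}(\sigma-t_nv_n^*\nu)\,dA_{g_n}\le2\Area(S,\sigma).$$
We have $\sigma-t_nv_n^*\nu\ge cn^{-1}\sigma$ everywhere. On a compact set $K\subset S\setminus E$ this form is at least $c_K\sigma$ for large $n$. Hence
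\begin{equation}\label{energy}
\int_K\tr_{g_n}\sigma\,dA_{g_n}\le C_K,\qquad\int_{\Omega_n}\tr_{g_n}\sigma\,dA_{g_n}\le Cn .
\end{equation}

A subsequence of $u_n$ converges locally uniformly to some $u\in\F$. If $S\ne M$, this follows from $d(u_n,v_n)\le2(1+1/n)r$. If $S=M$, each $\rho(\gamma)$ displaces $u_n(x_0)$ by a bounded amount, so any accumulation point of $u_n(x_0)$ at infinity is fixed by $\rho$. This leaves only the case of translations of $\R$, where we first translate $u_n$ so that $u_n(x_0)=0$. Doing so does not change $g_n$.

\subsection{The limit maximizes area}
Let $w\in\F$ and $w_n=(1-\chi_n)v_n+\chi_nw$. By \eqref{leibniz} and \eqref{cutoff}, $\Lip_x(w_n)\le1+Cn^{-2}$, so $w_n$ is short for $t_n\nu$ when $n$ is large. Lemma \ref{calibration} gives
$$\liminf_n\Area(\Omega_n,g_n)\ge\liminf_n\Area(\{\chi_n=1\},g_w)=\A(w).$$
On the other hand, let $K\subset S$ be compact and $\gamma=g_u+\epsilon\sigma$, a measurable metric comparable to $\sigma$. By \eqref{amgm} and the weak lower semicontinuity of the $\gamma$-energy,
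$$\limsup_n\Area(K,g_n)\le\limsup_n\tfrac12\int_K\tr_\gamma g_n\,dA_\gamma\le\tfrac12\int_K\tr_\gamma g_u\,dA_\gamma\le\Area(K,\gamma).$$
Let $\epsilon\to0$ and let $K$ exhaust $S$. Since $g_n\le\sigma$ and $S$ has finite area, we get $\limsup_n\Area(\Omega_n,g_n)\le\A(u)$. Therefore $\A(w)\le\A(u)$.

\subsection{Regularity}
By \eqref{energy} and Lemma \ref{compact}, $u_n\to u$ smoothly on compact subsets of $S\setminus E$. On each component $U$ of $S\setminus E$, the map $u$ is either maximal or a totally geodesic isometric immersion. Suppose the latter.

Consider the locally Lipschitz form $\alpha=\nu(\exp_u^{-1}v,du)$ on $U$. It satisfies $|\alpha|\le C\hat r$. Since $v$ is optimal, \eqref{convex} shows that $\Div_\sigma\alpha<0$ almost everywhere, and that $\alpha(c')$ decreases along every unit speed geodesic $c$ in $U$.

Let $r_U=d(\cdot,M\setminus U)$. We claim that $\alpha(\nabla r_U)\le0$ almost everywhere. Let $c$ be a shortest geodesic from $M\setminus U$ to a point of $U$, starting at $p$. It suffices to show that $\alpha(c')\to0$ at $p$. This is clear if $p\notin S$ or $u(p)=v(p)$. Otherwise Lemma \ref{leaves} gives a geodesic through $p$ inside $E$. It avoids $U$, so it is orthogonal to $c$. The map $u$ is short, and isometric on both geodesics, so it increases neither of the two right angles at $p$. Their images add up to $\pi$, so both are right angles. Hence $u\circ c$ is orthogonal to the line through $u(p)$ and $v(p)$, which proves the claim.

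Let $\eta:[0,\infty]\to[0,1]$ be Lipschitz, non-decreasing and zero near $0$, with $\eta(r_U)\not\equiv0$. If $U=M$, we simply take $\eta(r_U)=1$. By the claim and \eqref{cutoff},
$$\int_U\chi_n\,\eta(r_U)\Div_\sigma\alpha\,dA_\sigma\ge-\int_U|\alpha|\,|d\chi_n|\,dA_\sigma\ge-Cn^{-2}\Area(S,\sigma).$$
For large $n$ the left side stays below a negative constant, a contradiction. So $u$ is maximal on all of $S\setminus E$. In particular, $u$ is optimal.

\subsection{Uniqueness}
Let $u_1$ be another maximizer, $u_s=(1-s)u+su_1$, and $\delta=d(u,u_1)$. We have $g_{u_{1/2}}\ge\frac12(g_u+g_{u_1})$, and the right side is positive definite off $E$. Since $\A(u_{1/2})\le\A(u)=\A(u_1)$, equality holds almost everywhere off $E$. At such points every Jacobi field $du_s(\xi)$ has affine squared norm. It is therefore parallel and, if $\delta>0$, tangent to the geodesic $s\mapsto u_s$. In particular $\delta$ is constant on each component of $S\setminus E$.

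For all but countably many $c>0$, the set $\{\delta=c\}$ is thus contained in $E$, and by Lemma \ref{leaves} it is a union of complete geodesics. By the coarea formula it has finite length for almost every $c$, and then these geodesics are closed. There are only countably many closed geodesics. So the interval $\delta(S)$ has measure zero, and $\delta$ is constant.

If $S\ne M$, then $\delta\le2r$ forces $\delta=0$. Suppose that $S=M$ and $\delta>0$. By Lemma \ref{leaves}, $E$ is a geodesic lamination of a complete hyperbolic surface of finite area, so it has measure zero. The oriented line through $u(x)$ and $u_1(x)$ is a locally Lipschitz function of $x\in\tilde S$, and we have shown that its derivative vanishes almost everywhere. So it is constant. By equivariance $\rho$ fixes its endpoints, and $u_1$ is a translate of $u$ along it. Theorem A is proved.\qed

\section{The conformal type of maximal surfaces}

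\subsection{Completeness}
Let $u$ be the maximizer from Theorem A, and $m$ the metric on $S\setminus E$ defined in Section \ref{graphs}.

\begin{lem}\label{complete}
A path in $S\setminus E$ that converges to a point $p\in E$ has infinite $m$-length.
\end{lem}
\begin{proof}
Suppose not. Choose $R>0$ with $3R<r(p)$, and truncate the path so that it has $m$-length less than $R/4$. Let $q$ be its initial point. Let $m_n,\omega_n$ be associated with the maps $u_n$ of Section \ref{approx}, and let $B_n(s)$ be the $m_n$-ball of radius $s$ about $q$. As $\sigma\le4m_n$, the ball $B_n(R)$ is relatively compact in the interior of $\Omega_n$ for large $n$. By smooth convergence near $q$, there are $c>0$ and $0<\epsilon<R/2$ with $\omega_n\ge c$ on $B_n(\epsilon)$ for large $n$.

The curvature of $m_n$ lies in $[-1,0]$. After pulling back by its exponential map at $q$, the radial function $s$ is smooth away from the origin and $\Delta_{m_n}s\le\coth s$. If $\Lambda^2-\Lambda\coth\epsilon\ge4$, the function $b=c(e^{-\Lambda s}-e^{-\Lambda R})$ satisfies $\Delta_{m_n}b\ge4b$ for $\epsilon\le s\le R$. By \eqref{bochner}, $\Delta_{m_n}\omega_n\le4\omega_n$, so the maximum principle gives $\omega_n\ge b$. Hence on $B_n(R/2)$ we have $\omega_n\ge c'>0$ and, by \eqref{compare}, $m_n\le C^2\sigma$, with constants independent of $n$.

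Each point $q'$ of the path lies in $B_n(R/4)$ for large $n$, and then $B_n(R/2)$ contains the $\sigma$-ball of radius $R/(4C)$ about $q'$. Taking $q'$ close to $p$, we find that $\omega_n\ge c'$ on a fixed disc about $p$. By \eqref{compare}, Lemma \ref{compact} applies on this disc. As $u$ is spacelike along the path, it is smooth and spacelike at $p$. This contradicts $p\in E$.
\end{proof}

From now on $M$ has no cone points and $S$ is its interior.

\begin{prop}\label{finitetype}
Suppose the maps in $\F$ preserve distances along each boundary line of $\tilde M$. Then each component $U$ of $S\setminus E$, with the conformal structure of $g_u$, is a closed Riemann surface minus finitely many points, and $\Phi$ is meromorphic.
\end{prop}
\begin{proof}
We first show that $(U,m)$ is complete. A divergent path of finite $m$-length has finite $\sigma$-length, so it converges to a point $p\in E\cup\partial M$. By Lemma \ref{complete}, $p\in\partial M$. Take a small half-disc about $p$, double it to a round disc $B\subset\HH$, and extend $u$ evenly to a short map $\hat u$ on $B$. Theorem A applies to $B$, viewed as an open subset of an ideal triangle. Since $\hat u$ is isometric on the diameter, every short map with the same boundary values agrees with $\hat u$ on the diameter. Each half of such a map can be glued into $u$, so its area is at most that of $\hat u$. Thus $\hat u$ is the maximizer on $B$, and $p$ lies in the stretch locus of its class. This again contradicts Lemma \ref{complete}.

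The complete metric $m$ is negatively curved, with total curvature $-\Area(U,\sigma)$. By Huber's theorem \cite{Hu}, a complete surface with integrable curvature is conformally a closed surface minus finitely many points.

Take a coordinate $0<|z|\le\frac12$ at a puncture. The function $\frac12\log H$ is subharmonic with Laplacian of finite mass. It is therefore the sum of a non-positive logarithmic potential and a harmonic function $a\log|z|+\operatorname{Re}P$, with $P$ holomorphic on the punctured disc. For an integer $j\le a$ we get $\sqrt H\le|z^je^P|$, so the metric $|z^je^Pdz|$ is complete at $0$. A nowhere vanishing holomorphic $1$-form with this property is meromorphic at $0$ \cite[Lemma 9.6]{Os}. Since $|\phi|\le H$, so is $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem C]
As $\rho$ is irreducible, the Arzel\`a--Ascoli argument of Section \ref{approx} shows that a $\lambda$-Lipschitz equivariant map exists. Apply Theorem A and Proposition \ref{finitetype} with $S=M$ and target $(X,\lambda^{-2}\nu)$.
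\end{proof}

\subsection{The ends}
The assertions about $h$ in the next lemma are well known \cite{HTTW,Gu}. We include the argument because we also need to follow $u$.

\begin{lem}\label{ends}
Let $u$ be maximal on $S$. Suppose that an end of $(S,g_u)$ is conformally a puncture, at which $\Phi$ is meromorphic with a pole of order $N$. If $N\le1$, the end is a cusp and $\tr_{g_u}\sigma\,dA_{g_u}$ is integrable there. If the end is not a cusp, then:
\begin{enumerate}
\item $N=2$ for a closed geodesic, and $N=k+2$ for a crown with $k$ sides;
\item $u$ preserves distances along the boundary lines of the end;
\item near the puncture, $\sigma\le C|\Phi|$ and $r\le Ce^{-cD}$, where $D$ is the $|\Phi|$-distance from a fixed small loop around the puncture.
\end{enumerate}
\end{lem}
\begin{proof}
If $N\le1$, then $H+L\le(H-L)+2|\phi|$ is integrable. So there are loops around the puncture, converging to it, whose $\sigma$-lengths tend to $0$. The end is a cusp.

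Let $N\ge2$. The flat metric $|\Phi|$ is complete at the puncture. In coordinates with $\Phi=dz^2$,
$$\Delta\omega=4\sinh\omega,\qquad\sigma=4\cosh^2(\omega/2)\,dx^2+4\sinh^2(\omega/2)\,dy^2 .$$
A positive solution of this equation on a disc of radius $R\ge1$ is at most $Ce^{-cR}$ at the center \cite{Wo,Mi}. So $\omega\le Ce^{-cD}$ and $\sigma\le C|\Phi|$ near the puncture.

If $N=2$, the end is a flat half-cylinder whose closed geodesics have bounded $\sigma$-length, so it is not a crown. If these geodesics are vertical, their lengths tend to $0$ and the end is a cusp. In all other cases with $N\ge2$, each point $q$ near the puncture is the origin of a vertical ray along which $D\ge c(D(q)+s)$, where $s$ is arclength. This ray diverges in $S$ and has $\sigma$-length at most $Ce^{-cD(q)}$. So it ends on $\partial M$, the end is not a cusp, and (3) holds.

For (2), let $q_j\in\tilde S$ converge to a point $p$ of a boundary line of the end. In flat coordinates centered at $q_j$, the maps $h$ and $u\circ h$ are harmonic, with bounded derivatives, on discs whose radii tend to infinity. They subconverge smoothly to harmonic maps $h_\infty:\mathbb C\to\tilde M\subset\HH$ and $u\circ h_\infty$. We have $h_\infty^*\sigma=4dx^2$. The form $(u\circ h_\infty)^*\nu$ is no larger and has the same Hopf differential, so it too equals $4dx^2$. Both maps are therefore geodesics parametrized by $2x$. The only complete geodesic of $\tilde M$ through $p$ is the boundary line, and (2) follows.

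Finally, if $N\ge3$, a neighbourhood of the puncture contains $N-2$ disjoint flat half-planes $\{y>y_0\}$, in cyclic order. On each of them, $h(\cdot,y)$ converges as $y\to\infty$ to a parametrization of a boundary line, by what we have just proved. The half-plane is then a collar of that line, so different half-planes in $\tilde S$ give different lines. Consecutive half-planes are joined by vertical lines whose $\sigma$-lengths tend to $0$, so consecutive boundary lines are asymptotic. Hence the end is a crown with $N-2$ sides.
\end{proof}

\subsection{Proof of Theorem B}
Part (1) follows from Lemma \ref{ends}. For part (2), let $\F$ be the class of an almost strictly dominating map. Then $E=\emptyset$. By Theorem A and Proposition \ref{finitetype}, the maximizer $u$ is maximal on all of $S$, the conformal structure is that of a punctured surface, and $\Phi$ is meromorphic.

We show that the pole at a cusp is at most simple. Let $\tau$ be the distance into the cusp from a fixed closed horocycle. In Section \ref{approx}, choose $\Omega_n$ to contain $A_n=\{0\le\tau\le n^2\}$. Let $z_n$ map $(A_n,g_n)$ conformally onto $\{e^{-T_n}\le|z|\le1\}$, taking $\{\tau=0\}$ to the unit circle. By Dirichlet's principle and the second bound in \eqref{energy},
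$$2\pi n^4/T_n\le\int_{A_n}|d\tau|_{g_n}^2\,dA_{g_n}\le Cn ,$$
so $T_n\ge cn^3$. Write $\Phi_n=\sum_ja_{n,j}z_n^j\,dz_n^2$ for the Hopf differential. For $j\le-2$, Cauchy's formula on each circle gives
$$2\pi T_n|a_{n,j}|\le\int_{A_n}|\Phi_n|\le Cn ,$$
so $a_{n,j}\to0$. Let $z$ map $(\{\tau\ge0\},g_u)$ conformally onto the punctured closed unit disc. The functions $\log|z_n|$ are $g_n$-harmonic and non-positive, they vanish on $\{\tau=0\}$, and they have flux $2\pi$. Since $g_n\to g_u$ smoothly on compact sets, Harnack's inequality shows that they subconverge to a function with the same properties for $g_u$. The only such function is $\log|z|$. So $z_n\to z$ after rotations, and the coefficients of $z^j\,dz^2$ in $\Phi$ vanish for $j\le-2$. The graph of $u$ is of finite type.

Conversely, let $u\in\F$ be any map whose graph is of finite type, and put $g=g_u$. For $w\in\F$ and a compactly supported Lipschitz function $\chi:S\to[0,1]$, \eqref{pointwise} gives
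$$\int_S\chi\,dA_{g_w}\le\A(u)+C\int_S\hat r\,(\tr_g\sigma)^{1/2}|d\chi|_g\,dA_g .$$
In the cusps take $\chi=\chi_n$. By \eqref{cutoff}, their contribution to the last integral is at most $n^{-2}$ times the integral of $\tr_g\sigma\,dA_g$ over the cusps, which is finite by Lemma \ref{ends}. At the other ends let $\chi$ decrease linearly from $1$ to $0$ on $\{n\le D\le n+1\}$. The integral is conformally invariant, so we may compute it in the metric $|\Phi|$, where Lemma \ref{ends}(3) bounds it by $Cn^2e^{-cn}$. Letting $n\to\infty$ gives $\A(w)\le\A(u)$. So $u$ is a maximizer, and Theorem A gives the uniqueness.\qed

\subsection{A non-reductive example}\label{example}
Let $M$ be a pair of pants with boundary lengths $\ell,\ell,2\ell$, for small $\ell$. Take the boundary collars whose inner curves have length $1$, with Fermi coordinates $(s,y)$, where $s$ follows the boundary orientation. The closed forms $ds,ds,-ds$ on the three collars have norm $1/\cosh y$, and their periods sum to zero. As $\ell\to0$ the complement of the collars converges, so these forms extend to a closed form on $M$ whose norm is $O(\ell)$ outside the collars. For small $\ell$, a primitive defines an almost strictly dominating map $v$ to the imaginary axis of $\HH$. It is equivariant for the representation $\rho_0$ that sends the first two boundary loops, which freely generate $\pi_1(M)$, to $z\mapsto e^\ell z$.

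Let $\rho_\epsilon$ send these loops to $z\mapsto e^\ell z$ and $z\mapsto e^\ell z+\epsilon$. For $\epsilon\ne0$ it fixes $\infty$ and preserves no geodesic, so it is not reductive. On each boundary subgroup it is conjugate to $\rho_0$ by a translation $z\mapsto z+O(\epsilon)$. Compose $v$ with these translations near the boundary, and extend over the remaining compact subset of $S$ by a $C^1$-small perturbation of $v$. For small $\epsilon$, the result is an almost strictly dominating map for $\rho_\epsilon$. By Theorem B, $\rho_\epsilon$ admits an equivariant spacelike maximal surface whose Hopf differential has three double poles.

\begin{thebibliography}{HTTW}
\bibitem[AF]{AF} S. Akamine and H. Fujino, \emph{Duality of boundary value problems for minimal and maximal surfaces}, arXiv:1909.00975.
\bibitem[BS]{BS} R. Bartnik and L. Simon, \emph{Spacelike hypersurfaces with prescribed boundary values and mean curvature}, Comm. Math. Phys. 87 (1982).
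\bibitem[CT]{CT} A. Calderon and J. Tao, \emph{Deflating hyperbolic surfaces and the shapes of optimal Lipschitz maps}, arXiv:2510.19930.
\bibitem[Co]{Co} K. Corlette, \emph{Archimedean superrigidity and hyperbolic geometry}, Ann. of Math. 135 (1992).
\bibitem[DT]{DT} B. Deroin and N. Tholozan, \emph{Dominating surface group representations by Fuchsian ones}, Int. Math. Res. Not. (2016).
\bibitem[GT]{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.
\bibitem[GK]{GK} F. Gu\'eritaud and F. Kassel, \emph{Maximally stretched laminations on geometrically finite hyperbolic manifolds}, Geom. Topol. 21 (2017).
\bibitem[Gu]{Gu} S. Gupta, \emph{Harmonic maps and wild Teichm\"uller spaces}, arXiv:1708.04780.
\bibitem[GS]{GS} S. Gupta and G. Sau, \emph{Harmonic maps and framed $\mathrm{PSL}_2(\mathbb C)$-representations}, arXiv:2508.10335.
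\bibitem[Ha]{Ha} R. Hamilton, \emph{Harmonic maps of manifolds with boundary}, Lecture Notes in Math. 471, Springer, 1975.
\bibitem[HTTW]{HTTW} Z.-C. Han, L.-F. Tam, A. Treibergs and T. Wan, \emph{Harmonic maps from the complex plane into surfaces with nonpositive curvature}, Comm. Anal. Geom. 3 (1995).
\bibitem[Hu]{Hu} A. Huber, \emph{On subharmonic functions and differential geometry in the large}, Comment. Math. Helv. 32 (1957).
\bibitem[Ka]{Ka} H. Karcher, \emph{Riemannian center of mass and mollifier smoothing}, Comm. Pure Appl. Math. 30 (1977).
\bibitem[LS]{LS} U. Lang and V. Schroeder, \emph{Kirszbraun's theorem and metric spaces of bounded curvature}, Geom. Funct. Anal. 7 (1997).
\bibitem[Li]{Li} Y. Li, \emph{Dirichlet problem for maximal graphs of higher codimension}, arXiv:1807.11795.
\bibitem[Mi]{Mi} Y. Minsky, \emph{Harmonic maps, length, and energy in Teichm\"uller space}, J. Differential Geom. 35 (1992).
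\bibitem[Os]{Os} R. Osserman, \emph{A survey of minimal surfaces}, Dover, 1986.
\bibitem[PW]{PW} H. Pan and M. Wolf, \emph{Ray structures on Teichm\"uller space}, arXiv:2206.01371.
\bibitem[Sa]{Sa} N. Sagman, \emph{Almost strict domination and anti-de Sitter 3-manifolds}, J. Topol. (2024), arXiv:2105.12886.
\bibitem[SY]{SY} R. Schoen and S.-T. Yau, \emph{On univalent harmonic maps between surfaces}, Invent. Math. 44 (1978).
\bibitem[T]{T} N. Tholozan, \emph{Dominating surface group representations and deforming closed anti-de Sitter 3-manifolds}, Geom. Topol. 21 (2017).
\bibitem[Th]{Th} W. Thurston, \emph{Minimal stretch maps between hyperbolic surfaces}, arXiv:math/9801039.
\bibitem[Wo]{Wo} M. Wolf, \emph{High energy degeneration of harmonic maps between surfaces and rays in Teichm\"uller space}, Topology 30 (1991).
\end{thebibliography}
\end{document}
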